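\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qd}{\mathtt{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\co}{co}

\title{\LARGE\bf Quantized coordination of passive systems:\\ sharp rates and finitely many transmissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Persis and Jayawardhana proved that strictly passive agents coupled through quantized relative positions approach a set of practical agreement. We show that, on every connected graph, they do so at the rate at which the uncoupled agents dissipate energy, and we give a sharp condition for convergence to a single configuration. We then show that the same accuracy is reached with a finite total number of messages. This is done globally by a chattering-free variant of the quantizer and, for agents with a nondegenerate linearization, semiglobally by the uniform quantizer itself under asynchronous sampling and delays. For the synchronization problem we determine the exact worst-case error.
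\end{abstract}

\section{Introduction}

When the agents of a network exchange measurements over digital links, a natural policy is to transmit only when a measurement passes from one quantization cell to another. In continuous time this gives an asynchronous protocol and a discontinuous closed-loop system. One would like to know where its solutions go, how fast they get there, and how many messages are exchanged on the way.

For single integrators much is known. Consensus under quantized relative measurements is studied in \cite{DiJ,GD}. For quantized absolute measurements, \cite{CDF} exhibits sliding modes and removes them by hysteresis, and \cite{Fr} proves finite-time convergence over time-varying graphs. The ternary controllers of \cite{DF} stop acting after finitely many updates, even with delays, and a discrete-time protocol whose transmissions cease is given in \cite{RH}. An integrator, however, stops as soon as its input vanishes. An agent with inertia keeps moving, and may cross a quantization threshold again at any later time.

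For such agents the reference result is due to De Persis and Jayawardhana \cite{DJ}, who built on the passivity framework of Arcak \cite{Ar}. They proved that, for strictly passive nonlinear agents, the velocity errors vanish and the relative positions approach the dead zone of the quantizer. Their proof uses an invariance principle. It gives no rate and does not show that the formation settles, and the treatment of sliding modes and chattering is left open. Related work covers second-order agents with quantized velocities \cite{LCD}, exact formations under binary measurements \cite{JD}, and event-driven output synchronization \cite{YA}. The closest work on implementation is \cite{DP}, where strictly passive agents are coordinated with a positive time between events. It requires twice differentiable potentials, which excludes quantizers, and its events never stop. To our knowledge, neither the rate of convergence nor a finite total number of messages has been established for this class of agents.

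The main contribution of this paper is to provide both, without enlarging the target set of \cite{DJ}.
\begin{description}
\item{(i)} Under the hypotheses of \cite{DJ}, the energy of the network obeys the decay estimate of the uncoupled agents with a time lag $o(t)$. Under an integral condition on the dissipation the lag is bounded, the control effort is integrable, and the formation converges to a point. The rate and the condition are both sharp (Theorem \ref{th.rate}).
\item{(ii)} A quantizer with receding thresholds removes chattering under the hypotheses of \cite{DJ}. Under the integral condition it sends finitely many one-bit messages from every initial state (Theorem \ref{th.finite}). Some condition is needed: for certain strictly passive agents no protocol can succeed with finitely many updates.
\item{(iii)} For agents with a nondegenerate linearization, the unmodified quantizer also falls silent in finite time under small sampling periods, delays and noise (Theorem \ref{th.robust}). The two ends of an edge may have different delays. For linear agents the result is global, and for a large class of them we give a local bound on the sampling period that has the optimal order (Proposition \ref{p.linear}).
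\end{description}
A second aim is to replace the synchronization estimate of \cite{DJ} by the exact one (Theorem \ref{th.sync}).

The proofs borrow several ideas. Adding a position--velocity cross term to the energy, and deducing finite length from a decay rate, are classical devices for damped gradient systems \cite{HJ}. For one scalar oscillator, the critical role of quadratic damping goes back to Haraux \cite{Ha}. Our use of the static gain in Theorem \ref{th.robust} follows the completely-$\mathcal S$ condition for oblique reflection in polyhedra \cite{DW,KW}, and the piecewise affine test function resembles those of \cite{DSW}. Proposition \ref{p.linear} uses a Popov multiplier \cite{Kh}.

Section \ref{s.prel} recalls the setting. Section \ref{s.coord} contains the results on coordination and the examples that show their sharpness. Synchronization is treated in Section \ref{s.sync}, and open questions are listed in Section \ref{s.concl}. Two proofs are deferred to the Appendix.

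\section{Preliminaries}\label{s.prel}

Throughout, the graph is undirected and connected, with $N\ge2$ nodes, $M$ edges and incidence matrix $D=(d_{ik})$. We put $\cD=D\otimes I_p$. The Euclidean norm is $|\cdot|$. The letters $L$ and $c$ denote positive constants that may change from line to line.

\subsection{The quantized agreement problem}

Agent $i$ has position $x_i\in\R^p$ and dynamics
\[
\dot x_i=h_i(\xi_i)+v(t),\qquad \dot\xi_i=f_i(\xi_i)+g_i(\xi_i)u_i ,
\]
where $\xi_i\in\R^{n_i}$ and $u_i\in\R^p$. The maps $f_i,g_i,h_i$ are locally Lipschitz, $f_i(0)=0$, $h_i(0)=0$, and $g_i(0)$ has full column rank. The reference velocity $v$ is bounded and piecewise continuous.

\begin{assumption}\label{a.pass}
For each $i$ there are a positive definite, radially unbounded $C^1$ function $S_i$ and a continuous positive definite function $W_i$ such that, for all $\xi_i$ and $u_i$,
\[
\nabla S_i(\xi_i)\big(f_i(\xi_i)+g_i(\xi_i)u_i\big)\le -W_i(\xi_i)+h_i(\xi_i)^Tu_i .
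\]
\end{assumption}

Subtracting $\int_0^tv$ from every $x_i$ does not change the relative positions. \emph{From now on $x$ denotes the positions in this moving frame.} In stacked form,
\begin{equation}\label{plant}
\dot x=h(\xi),\qquad \dot\xi=f(\xi)+g(\xi)u,\qquad z=\cD^Tx .
\end{equation}
We write $z_k\in\R^p$ for the block of edge $k$. The scalar entries $z_\ell$, $\ell=1,\dots,Mp$, are called \emph{channels}.

For $\Delta>0$ let $\qd(s)=\Delta\lfloor s/\Delta+1/2\rfloor$, applied entrywise, and $P_0(s)=\int_0^s\qd$. The function $P_0$ is convex, and its subdifferential $\partial P_0$ is the Krasowskii regularization $\cK\qd$ of $\qd$. A Krasowskii solution under the feedback $u=-\cD\qd(z)$ is thus a solution of (\ref{plant}) with
\begin{equation}\label{loop}
u=-\cD\nu,\qquad \nu_\ell(t)\in\partial P_0(z_\ell(t))\quad\text{a.e.},
\end{equation}
for some measurable $\nu$. The target set is $\cA=[-\Delta/2,\Delta/2]^{Mp}$.

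\begin{theorem}[{\cite[Theorem 2]{DJ}}]\label{th.DJ}
Under Assumption \ref{a.pass}, every solution of (\ref{plant}), (\ref{loop}) satisfies $\xi(t)\to0$ and $\dist(z(t),\cA)\to0$.
\end{theorem}

The set $\cA$ cannot be reduced, since $\xi=0$, $z\in\cA$ is always an equilibrium.

\subsection{The dissipation rate of the agents}

Let $S=\sum_iS_i$ and $W=\sum_iW_i$. Fix a locally Lipschitz, positive definite function $\phi:\R_+\to\R_+$ such that
\[
W(\xi)\ge\phi(S(\xi))\quad\text{for all }\xi .
\]
One always exists, for instance $\phi(s)=\inf_\xi\,(W(\xi)+|S(\xi)-s|)$. Let $\sigma(t,R)$ solve $\dot\sigma=-\phi(\sigma)$ with $\sigma(0,R)=R$, and put $\sigma(t,R)=R$ for $t<0$. Then $\sigma(t,R)\to0$ as $t\to\infty$. The uncoupled agents, that is, those with $u=0$, satisfy $S(\xi(t))\le\sigma(t,S(\xi(0)))$. Finally let
\[
\gamma(s)=\max\{|\xi|:S(\xi)\le s\},\qquad \Lambda(t)=\int_t^\infty\gamma(\sigma(s,1))\,ds .
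\]
None of these functions depends on the edges of the graph or on $\Delta$. The next condition says that $\Lambda$ is finite, so that the estimate above guarantees a finite stopping distance.

\begin{assumption}\label{a.int}
$\displaystyle\int_0^1\frac{\gamma(s)}{\phi(s)}\,ds<\infty$.
\end{assumption}

Suppose that, near the origin, $S_i$ is comparable to $|\xi_i|^2$ and $W_i\ge c|\xi_i|^{\kappa+1}$. If $1\le\kappa<2$, then Assumption \ref{a.int} holds for a suitable $\phi$. In that case $\Lambda$ decays exponentially for $\kappa=1$, and like $t^{-(2-\kappa)/(\kappa-1)}$ otherwise.

\section{Quantized coordination control}\label{s.coord}

\subsection{Rate of convergence}

It is convenient to let the thresholds of the quantizer move. For an \emph{offset} $r\in[0,\Delta/4]$ put $P_r(s)=P_0(|s|+r)$. This function is convex in $s$, nondecreasing in $r$, and zero exactly for $|s|\le\Delta/2-r$. For every $\nu\in\partial P_r(s)$,
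\begin{equation}\label{deadzone}
s\nu\ge\tfrac{\Delta}{4}|\nu|,\qquad P_r(s)>0\ \Rightarrow\ |\nu|\ge\Delta,\qquad P_r(s)\ge\Delta\big(|s|-\tfrac\Delta2+r\big).
\end{equation}
A solution of (\ref{plant}) on $[0,t_f)$ is called \emph{admissible} if
\[
u=-\cD\nu,\qquad\nu_\ell(t)\in\partial P_{r_\ell(t)}(z_\ell(t))\quad\text{a.e.},
\]
where the offsets $r_\ell$ are nonincreasing, right-continuous step functions with finitely many jumps on compact subintervals. Krasowskii solutions are the case $r_\ell\equiv0$. We set
\[
V(t)=S(\xi(t))+\sum_\ell P_{r_\ell(t)}(z_\ell(t)),\qquad
\tau(t)=\operatorname{meas}\{s\in[0,t]:V(s)>S(\xi(s))\}.
\]
For a Krasowskii solution, $V$ is the Lyapunov function of \cite{DJ} and $\tau(t)$ is the time spent by $z$ outside $\cA$. In all cases $|\xi|\le\gamma(V)$ and $\dist(z,\cA)\le V/\Delta$.

Inside the dead zone the network loses energy as the uncoupled agents do. The following lemma shows that it spends little time outside.

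\begin{lemma}\label{l.main}
Let Assumption \ref{a.pass} hold. For each $R>0$ there is a constant $L$, independent of the offsets, with the following property. Along every admissible solution with $V(0)\le R$, the function $V$ is nonincreasing, $|z|+|\xi|+|\nu|\le L$, and
\begin{gather}
V(t)\le\sigma(t-\tau(t),V(0)),\label{e.lag}\\
\Delta\,\tau(t)\le\int_0^t|\nu|\le L\Big(1+\int_0^t|\xi|\Big),\label{e.virial}\\
V(t)\le\sigma(t/2-L,R).\label{e.half}
\end{gather}
\end{lemma}

\begin{proof}
Between jumps of the offsets, the function $s\mapsto P_{r_\ell}(z_\ell(s))-\nu_\ell(t)z_\ell(s)$ has a minimum at $s=t$. Hence $\frac{d}{dt}P_{r_\ell}(z_\ell)=\nu_\ell\dot z_\ell$ a.e. Since $\nu^T\dot z=-u^Th(\xi)$, Assumption \ref{a.pass} gives $\dot V\le-W(\xi)$ a.e. A jump of an offset cannot increase $V$. Thus $V$ is nonincreasing, $\int_0^tW(\xi)\le R$, and $z,\xi,\nu$ are bounded in terms of $R$.

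At almost every time at which $V=S(\xi)$ we have $\dot V\le-\phi(V)$. So, as long as $V>0$, the nondecreasing function $\int_{V(t)}^{V(0)}ds/\phi(s)$ has derivative at least $1$ at these times. It is therefore at least $t-\tau(t)$, which is (\ref{e.lag}).

The first inequality in (\ref{e.virial}) follows from (\ref{deadzone}). For the second, let $E$ be a left inverse of $g(0)$, and let $\tilde x$ be $x$ with the average position subtracted from each block. As the graph is connected, $\tilde x$ is bounded. Moreover $\tilde x^Tu=-z^T\nu$. Therefore
\[
\frac{d}{dt}\,\tilde x^TE\xi=-z^T\nu+\dot{\tilde x}^TE\xi+\tilde x^TEf(\xi)+\tilde x^TE\big(g(\xi)-g(0)\big)u\le-\frac\Delta4|\nu|+L|\xi| .
\]
Here we used (\ref{deadzone}) and the Lipschitz continuity of $f,g,h$ on bounded sets. Since $\tilde x^TE\xi$ is bounded, integration gives (\ref{e.virial}).

For each $\eta>0$ there is $L_\eta$ such that $|\xi|\le\eta+L_\eta W(\xi)$ whenever $S(\xi)\le R$. Hence $\int_0^t|\xi|\le\eta t+L_\eta R$. For small $\eta$, (\ref{e.virial}) gives $\tau(t)\le t/2+L$, and (\ref{e.half}) follows from (\ref{e.lag}).
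\end{proof}

\begin{theorem}\label{th.rate}
Let Assumption \ref{a.pass} hold and let $R>0$. There is $L$ such that every maximal solution of (\ref{plant}), (\ref{loop}) with $V(0)\le R$ is defined on $\R_+$ and has the following properties.
\begin{description}
\item{(i)} $V(t)\le\sigma(t-\tau(t),V(0))$, where
\[
\tau(t)\le L\Big(1+\int_0^t\gamma(\sigma(s,1))\,ds\Big)=o(t).
\]
\item{(ii)} If Assumption \ref{a.int} holds, then $\tau(\infty)+\int_0^\infty(|\nu|+|\xi|)\le L$. The positions converge to a point $x_\infty$ with $\cD^Tx_\infty\in\cA$, and
\begin{equation}\label{e.tail}
\int_t^\infty|\dot x|\le L\,\Lambda(t-L)\qquad(t\ge L).
\end{equation}
\item{(iii)} If $W_i\ge2\alpha S_i$ and $S_i\ge c|\xi_i|^2$ near the origin for all $i$, with $\alpha>0$, then
\[
|\xi(t)|+|x(t)-x_\infty|\le Le^{-\alpha t},\qquad\dist(z(t),\cA)\le Le^{-2\alpha t}.
\]
\end{description}
The same conclusions hold for every admissible solution defined on $\R_+$.
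\end{theorem}

\begin{proof}
The bounds of Lemma \ref{l.main} exclude finite escape. There is $L$ with $\sigma(L,R)\le1$, so $\sigma(t,R)\le\sigma(t-L,1)$ for $t\ge L$. By (\ref{e.half}), $|\xi(t)|\le\gamma(\sigma(t/2-L,1))$ for $t\ge2L$, after enlarging $L$. Inserting this in (\ref{e.virial}) proves (i), because $\gamma(\sigma(s,1))\to0$.

Under Assumption \ref{a.int} this bound on $|\xi|$ is integrable. Then (\ref{e.virial}) bounds $\int_0^\infty|\nu|$ and $\tau(\infty)$. Now (\ref{e.lag}) gives $|\dot x|\le L|\xi|\le L\gamma(\sigma(t-L,1))$ for $t\ge L$, which proves (\ref{e.tail}). The limit satisfies $\cD^Tx_\infty\in\cA$ since $V\to0$.

In case (iii) we may take $\phi(s)=2\alpha s$ for small $s$, and $\gamma(s)\le L\sqrt s$ there. Thus Assumption \ref{a.int} holds, and $V(t)\le Le^{-2\alpha t}$ by (ii) and (\ref{e.lag}).
\end{proof}

\begin{remark}[Role of the graph]
Part (i) contains Theorem \ref{th.DJ}. The exponent in (iii) does not depend on $N$, on the graph or on $\Delta$, although the constant $L$ does. For $\ddot x_i=-\alpha\dot x_i+u_i$, the unquantized law $u=-\cD z$ reaches exact agreement with exponent at most $2\lambda_2/\alpha$, where $\lambda_2$ is the algebraic connectivity. The quantized law reaches its less accurate limit with exponent $\alpha$.
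\end{remark}

\subsection{A protocol with finitely many transmissions}

The law (\ref{loop}) can produce a sliding mode that lasts forever (see Section \ref{s.ex}). Ordinary hysteresis, as in \cite{CDF}, prevents sliding, but it feeds energy into agents with inertia at every cycle. We use instead thresholds that only move away from the origin, which costs no energy.

Fix a strictly decreasing sequence $\rho_n\to0$ with $\rho_0\le\Delta/4$, and suppose that
\begin{equation}\label{e.seq}
\Sigma_n:=\sum_{j=1}^n\sqrt{\delta_j}\to\infty,\qquad\text{where }\delta_j=\rho_{j-1}-\rho_j .
\end{equation}
For $m\in\mathbb Z$ define the closed \emph{cell} $I(m,r)=\{s:m\Delta\in\partial P_r(s)\}$. Explicitly, $I(0,r)=[-\frac\Delta2+r,\frac\Delta2-r]$, and for $m\ge1$
\[
I(m,r)=-I(-m,r)=\big[(m-\tfrac12)\Delta-r,\ (m+\tfrac12)\Delta-r\big].
\]
As in \cite{DJ}, the sensor of each channel monitors $z_\ell$ continuously and its messages arrive without delay. It stores an integer $m_\ell$ and a counter $n_\ell$.

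\medskip\noindent
(\emph{Initialization.}) The sensor sets $n_\ell=0$ and transmits an $m_\ell$ with $z_\ell(0)\in I(m_\ell,\rho_0)$.

\smallskip\noindent
(\emph{Flow.}) The agents apply $u=-\cD\nu$ with $\nu_\ell=m_\ell\Delta$. This continues until the infimum of the times at which, under this input, some $z_\ell$ lies outside $I(m_\ell,\rho_{n_\ell})$.

\smallskip\noindent
(\emph{Update.}) For a channel that is leaving its cell, $m_\ell$ is replaced by the index of the adjacent cell, and the sign of the change is transmitted. The update is called \emph{inward} if $|m_\ell|$ decreases and \emph{outward} otherwise. After an inward update $n_\ell$ increases by one. Simultaneous updates are processed one at a time, in any order.

\begin{theorem}\label{th.finite}
Let Assumption \ref{a.pass} and (\ref{e.seq}) hold.
\begin{description}
\item{(i)} Every solution generated by the protocol is defined on $\R_+$, has finitely many updates in bounded intervals, and satisfies the conclusions of Theorem \ref{th.rate}.
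\item{(ii)} Suppose also that Assumption \ref{a.int} holds and that
\begin{equation}\label{e.slow}
\liminf_{n\to\infty}\Lambda(c\,\Sigma_n)/\rho_n=0\quad\text{for every }c>0 .
\end{equation}
Then every solution has finitely many updates in total. After the last one, $u=0$ and $z(t)\in\cA$.
\item{(iii)} Under Assumption \ref{a.int} there is always a sequence satisfying (\ref{e.seq}) and (\ref{e.slow}). The fixed sequence $\rho_n=\Delta/(4\log(n+e))$ does so whenever $\Lambda(t)=o(1/\log t)$.
\end{description}
\end{theorem}

\begin{proof}
(i) Up to a possible accumulation time of the updates, the solution is admissible with $r_\ell=\rho_{n_\ell}$. By Lemma \ref{l.main} and $\dot z=\cD^Th(\xi)$, the function $\dot z_\ell$ is bounded by $L$ and is $L$-Lipschitz in time.

Let $t_n$ be the time of the $n$th inward update of channel $\ell$. Just after it, $z_\ell$ lies in the interior of its new cell. It is at distance $\delta_n$ from the end through which it entered, and at distance at least $\Delta/2$ from the other end. Its velocity towards the first end is nonpositive. Reaching either end therefore takes time at least $\min\{\sqrt{2\delta_n/L},\Delta/(2L)\}$. Hence
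\begin{equation}\label{e.gaps}
t_{n+1}-t_n\ge c\sqrt{\delta_n},\qquad\int_{t_n}^{t_{n+1}}|\dot z_\ell|\ge\delta_n .
\end{equation}
By (\ref{e.seq}), inward updates cannot accumulate in finite time. Outward updates outnumber them by at most $\sup_t|m_\ell|$, which is finite. So the solution is admissible on $\R_+$, and Theorem \ref{th.rate} applies.

(ii) Suppose that channel $\ell$ has infinitely many inward updates. By (\ref{e.gaps}), $t_{n+1}\ge c\Sigma_n$. For large $n$, (\ref{e.gaps}) and (\ref{e.tail}) then give
\[
\rho_n=\sum_{j>n}\delta_j\le\int_{t_{n+1}}^\infty|\dot z_\ell|\le L\Lambda(t_{n+1}-L)\le L\Lambda(c\Sigma_n/2),
\]
which contradicts (\ref{e.slow}). So there are finitely many updates and $\nu$ is eventually constant. Being integrable, it is eventually zero, and then $z_\ell\in I(0,\rho_{n_\ell})$ for all $\ell$.

(iii) For $b=1,2,\dots$, let the sequence pass from $2^{1-b}\rho_0$ to $2^{-b}\rho_0$ in $N_b$ equal steps. At the end of this block, $\Sigma_n\ge Y_b:=(2^{-b}\rho_0N_b)^{1/2}$. Choose $N_b$ so large that $Y_b\ge b$ and $\Lambda(Y_b/b)\le4^{-b}$. Then (\ref{e.seq}) and (\ref{e.slow}) hold. For the logarithmic sequence, $\delta_n\ge c/(n\log^2n)$ and so $\Sigma_n\ge c\sqrt n/\log n$ for $n\ge2$. This gives the last claim.
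\end{proof}

Thus one protocol, which needs no clock and no knowledge of the agents, the graph or the initial state, serves all agents for which $\Lambda$ decays at least polynomially. If a common clock and tuning are allowed, Assumption \ref{a.int} can be weakened to a condition that is necessary for a formation near rest to stay silent.

\begin{proposition}\label{p.iff}
Under Assumption \ref{a.pass} the following are equivalent.
\begin{description}
\item{(a)} Along each uncoupled agent, $\sup_{t\ge0}|x_i(t)-x_i(0)|\to0$ as $\xi_i(0)\to0$.
\item{(b)} For every $\Delta>0$ there is a protocol, possibly using a common clock, under which every solution has finitely many updates and satisfies $u=0$, $z\in\cA$ from some time on, this time being zero when $(z(0),\xi(0))$ is small enough.
\end{description}
\end{proposition}

\begin{proof}
To get (a) from (b), take $z(0)=0$ with all agents but the $i$th at rest, and recall that $\Delta$ is arbitrary.

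Assume (a). Take a sequence satisfying (\ref{e.seq}) with $\rho_0\le\Delta/8$, and let $\varrho_j=2^{-j}\Delta/8$. Run the protocol with offsets $r_\ell=\rho_{n_\ell}+\varrho_j$ on $[\bar t_j,\bar t_{j+1})$, where $\bar t_0=0$. At each $\bar t_j$, reset $m_\ell$ to the index of a cell containing $z_\ell$. The proof of Theorem \ref{th.finite}(i) applies on each of these intervals.

Choose $\eta_j\in(0,\Delta\varrho_j/3]$ so that an uncoupled motion starting from $S(\xi)\le\eta_j$ changes no $z_\ell$ by more than $\varrho_j/3$. By (\ref{e.half}), we can choose $\bar t_j\ge\bar t_{j-1}+1$ so that $V(0)\le j$ implies $V(\bar t_j^-)\le\eta_j$ for all admissible solutions. At time $\bar t_j$ every offset drops by $\varrho_j$. So if $V(0)\le j$, (\ref{deadzone}) gives
\[
|z_\ell(\bar t_j)|\le\tfrac\Delta2-r_\ell(\bar t_j)-\tfrac23\varrho_j .
\]
Hence all $m_\ell$ are zero at $\bar t_j$, and no channel leaves its cell again. By (a), small initial states never leave these cells either.
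\end{proof}

\subsection{Sampling, delays and noise}

We return to the uniform quantizer, with zero offsets in $V$, and drop the idealization of continuous sensing and instantaneous messages. Let $0\le\bar e\le\epsilon$. An \emph{$\epsilon$-solution} with noise level $\bar e$ is a solution of (\ref{plant}) with
\begin{equation}\label{e.delay}
u_i(t)=-\sum_kd_{ik}\,\nu_k(t-\theta_{ik}).
\end{equation}
Here the delays $\theta_{ik}\in[0,\epsilon]$ are constant, $\nu$ is measurable and zero for $t<0$, and for each $\ell$ and almost every $t\ge0$
\[
\nu_\ell(t)\in\cK\qd\big(z_\ell(s)+e\big)\quad\text{for some }s\in[t-\epsilon,t]\cap\R_+\text{ and }|e|\le\bar e .
\]
The freedom in $s$ covers aperiodic sampling and time-varying delays common to both ends of an edge. The freedom in $e$ covers noise and hysteresis. Since the two ends may have different $\theta_{ik}$, the symmetry of the coupling used in \cite{DJ,DP} is lost.

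\begin{assumption}\label{a.lin}
The maps $f_i$ and $h_i$ are differentiable at the origin, with Jacobians $A_i$ and $C_i$. The matrix $A_i$ is Hurwitz. With $B_i=g_i(0)$, the static gain $\Gamma_i=-C_iA_i^{-1}B_i$ satisfies $\Gamma_i+\Gamma_i^T>0$.
\end{assumption}

For linear agents this follows from Assumption \ref{a.pass}. Indeed, the dissipation inequality at the equilibrium $\xi_i=-A_i^{-1}B_iu_i$ reads $u_i^T\Gamma_iu_i\ge W_i(\xi_i)$. It also follows if $f_i,h_i$ are differentiable at the origin, $S_i$ is $C^2$ with positive definite Hessian there, and $W_i\ge c|\xi_i|^2$ nearby, since the linearization is then strictly passive.

A perturbation argument alone would show only that $\xi$ becomes small. To get exact convergence we use the fact that, near the target set, every control action moves the predicted resting point of the formation inwards. This is measured by the following function.

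\begin{lemma}\label{l.test}
Let $\cN$ be a nonempty finite set of vectors, $a>0$ and $\Gamma+\Gamma^T>0$. There are $\delta,\kappa>0$ and finitely many affine functions $\psi_I(\zeta)$, depending only on $(m^T\zeta)_{m\in\cN}$, with the following property. Suppose that $m^T\zeta\le a+\delta$ for all $m\in\cN$, and that $n\in\cN$ satisfies $n^T\zeta\ge a-\delta$. Then $\nabla\psi_I^T\,\Gamma n\ge\kappa$ for every $I$ that attains $\psi(\zeta):=\max_I\psi_I(\zeta)$.
\end{lemma}

\begin{proof}
See Appendix \ref{app.test}.
\end{proof}

\begin{theorem}\label{th.robust}
Let Assumptions \ref{a.pass} and \ref{a.lin} hold. For every $R>0$ there are $\epsilon>0$ and $L^*$ such that every maximal $\epsilon$-solution with $V(0)\le R$ is defined on $\R_+$ and satisfies
\[
\int_0^\infty(|\nu|+|\xi|)\le L^*,\qquad\xi(t)\to0,\qquad x(t)\to x_\infty,\qquad|\cD^Tx_\infty|_\infty\le\frac\Delta2+\bar e .
\]
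If the agents are linear, there is one $\epsilon>0$ for which all $\epsilon$-solutions satisfy these conclusions, with $L^*$ depending on the solution.
\end{theorem}

\begin{proof}
Take $\epsilon\le1$. In Steps 1 and 2, $L$ does not depend on $\epsilon$ or on the parameter $\eta$ introduced below. Put $b_i(t)=-\sum_kd_{ik}\int_{t-\theta_{ik}}^t\nu_k$. As long as $V\le R+1$, the signals $z,\xi,\nu,u$ are bounded, and
\begin{equation}\label{e.b}
u=-\cD\nu-\dot b,\qquad|b|\le L\epsilon,\qquad\nu_\ell(t)\in\cK\qd(z_\ell(t)+e')\ \text{ with }|e'|\le L\epsilon .
\end{equation}

\emph{Step 1. For each $\eta\in(0,R]$ there is $T$ such that, for small $\epsilon$, $V(t)<R+1$ for all $t$ and $V(t)<\eta$ for $t\ge T$.}

By (\ref{e.half}), choose $T$ so that every Krasowskii solution with $V(0)\le R+1$ has $V(T)<\eta$. Suppose that the claim fails along a sequence $\epsilon_n\to0$. Then there are $\epsilon_n$-solutions and times $t_n$ with $V\le R+1$ on $[0,t_n]$ such that
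\[
\text{either}\quad t_n\le T,\ V(t_n)=R+1,\qquad\text{or}\quad t_n\ge T,\ V(t_n)\ge\eta .
\]
Restrict them to $[\max\{0,t_n-T\},t_n]$ and shift these intervals to start at zero. The resulting arcs are bounded and uniformly Lipschitz. Along a subsequence, the lengths of the intervals converge, $(z,\xi)$ converges uniformly, and $\nu$ converges weakly in $L^2$. By (\ref{e.b}), the weak limits satisfy $u=-\cD\nu$. The map $\cK\qd$ is upper semicontinuous with compact convex values, so they also satisfy $\nu\in\cK\qd(z)$ a.e., by the convergence theorem for differential inclusions \cite[Section 1.4]{AC}. The limit is therefore a Krasowskii solution. In the first case its energy increases, and in the second it contradicts the choice of $T$.

\emph{Step 2. The control effort is finite.}

Let $A,B,C,\Gamma$ be the block diagonal matrices formed from Assumption \ref{a.lin}. Write
\[
\dot\xi=A\xi+Bu+\omega_1,\qquad h(\xi)=C\xi+\omega_2 .
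\]
For $t\ge T$ we have $|\omega_1|+|\omega_2|\le\chi(\eta)(|\xi|+|u|)$, where $\chi(\eta)\to0$ as $\eta\to0$. The predicted resting point $\zeta=x-CA^{-1}\xi+\Gamma b$ satisfies, by (\ref{e.b}),
\[
\dot\zeta=-\Gamma\cD\nu+\omega_2-CA^{-1}\omega_1 .
\]
Apply Lemma \ref{l.test} with $a=\Delta/2$ and with $\cN$ consisting of the columns $\cD_\ell$ of $\cD$ and their negatives. For $t\ge T$,
\[
|z|_\infty\le\frac\Delta2+\frac\eta\Delta,\qquad|\cD^T\zeta-z|\le L(\gamma(\eta)+\epsilon),
\]
and $\nu_\ell\ne0$ implies $\sgn(\nu_\ell)z_\ell\ge\Delta/2-L\epsilon$. So, for small $\eta$ and $\epsilon$, the lemma applies to $n_\ell=\sgn(\nu_\ell)\cD_\ell$ whenever $\nu_\ell\ne0$. Note that $\cD\nu=\sum_\ell|\nu_\ell|n_\ell$. At almost every time, $\frac d{dt}\psi(\zeta)=\nabla\psi_I^T\dot\zeta$ for any $I$ attaining the maximum. Hence
\[
\frac d{dt}\psi(\zeta)\le-\kappa|\nu|+L\chi(\eta)(|\xi|+|u|).
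\]
The function $\psi(\zeta)$ is bounded, because it depends only on $\cD^T\zeta$. Integrating, and using (\ref{e.delay}) and the fact that $A$ is Hurwitz, we get
\begin{gather*}
\int_T^t|\nu|\le L+L\chi(\eta)\int_T^t(|\xi|+|u|),\qquad\int_T^t|u|\le L+L\int_T^t|\nu|,\\
\int_T^t|\xi|\le L+L\int_T^t|u|+L\chi(\eta)\int_T^t(|\xi|+|u|).
\end{gather*}
Fix $\eta$ so small that the terms containing $\chi(\eta)$ can be absorbed. Then fix $T$ and $\epsilon$ as above. All three integrals are bounded uniformly in $t$, which gives $L^*$.

Since $\xi$ is integrable and Lipschitz, $\xi\to0$ and $x$ converges. If some $|z_\ell|$ had a limit larger than $\Delta/2+\bar e$, then $|\nu_\ell|\ge\Delta$ for large $t$, contrary to integrability.

\emph{Step 3. Linear agents.}

Let $X=(\tilde x,\xi)$. Under $u=-\cD z$, the linear system for $X$ is asymptotically stable, by LaSalle's principle with $S+|z|^2/2$ \cite{Ar}. It is therefore exponentially stable. An $\epsilon$-solution has no finite escape time, by Gronwall's inequality. If $\epsilon\le\Delta$ and $t\ge2\epsilon$, it satisfies
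\[
|u+\cD z|\le L\Big(\Delta+\epsilon\sup_{[t-2\epsilon,t]}|X|\Big).
\]
By variation of constants there is $L_1$, independent of $\epsilon$ and of the solution, such that
\[
\sup_{[0,t]}|X|\le L_1\Big(\sup_{[0,2\epsilon]}|X|+\Delta+\epsilon\sup_{[0,t]}|X|\Big)
\]
and, when $X$ is bounded, $\limsup|X|\le L_1(\Delta+\epsilon\limsup|X|)$. For $L_1\epsilon\le1/2$ it follows that $X$ is bounded and $\limsup|X|\le2L_1\Delta$. So eventually $V\le R_0$, with $R_0$ independent of the solution. Steps 1 and 2 use the past only through (\ref{e.b}) and the boundedness of $\nu$. They therefore apply from a sufficiently late time, with $R=R_0$.
\end{proof}

\begin{corollary}\label{c.sample}
In the setting of Theorem \ref{th.robust}, let each edge be sampled from time zero on by its own clock, with gaps in $[\underline T,\epsilon]$, where $\underline T>0$. Let each quantized sample be held until the next one and applied as in (\ref{e.delay}). Then each edge has at most $L^*/(\Delta\underline T)$ nonzero samples. If values are sent only when they change, communication and control stop in finite time. Without noise, $\cD^Tx_\infty\in\cA$.
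\end{corollary}

\begin{proof}
Each nonzero sample of edge $k$ contributes at least $\Delta\underline T$ to $\int_0^\infty|\nu_k|$.
\end{proof}

The $\epsilon$ above is not explicit. For linear agents and periodic sampling it can be replaced by a test at each node. Let $G_i(s)=C_i(sI-A_i)^{-1}B_i$, and let $\deg_i$ be the degree of node $i$.

\begin{proposition}\label{p.linear}
Let the agents be linear and satisfy Assumption \ref{a.pass}. Suppose that each $G_i(0)$ is symmetric and that, for some $\beta\ge0$, each $(\beta+1/s)G_i(s)$ is positive real. Let edge $k$ be sampled without noise, with period $T_k$ and arbitrary phase. Let the quantized samples be held and applied as in (\ref{e.delay}), with $\nu_k=0$ before the first one. Put
\[
\bar T_i=\max_{k:\,d_{ik}\ne0}(T_k+\theta_{ik}),\qquad\mu_i=\|G_i\|_\infty+\beta\|sG_i\|_\infty .
\]
If $4\deg_i\bar T_i\,\mu_i<1$ for all $i$, then for every $\Delta$ and every initial state only finitely many samples are nonzero. Moreover $\xi\to0$ and $x\to x_\infty$, with $\cD^Tx_\infty\in\cA$.
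\end{proposition}

\begin{proof}
See Appendix \ref{app.linear}.
\end{proof}

If $S_i$ and $W_i$ are quadratic and $G_i(0)$ is symmetric, as it always is for $p=1$, then every large $\beta$ is suitable. Indeed, the Hermitian part of $G_i(\mathrm{i}\omega)$ is at least $cI/(1+\omega^2)$, while that of $G_i(\mathrm{i}\omega)/(\mathrm{i}\omega)$ is $O(1/(1+\omega^2))$.

\subsection{Examples}\label{s.ex}

\emph{Sharpness of Theorem \ref{th.rate}.} Consider two scalar agents
\[
\dot x_i=\xi_i,\qquad\dot\xi_i=-\varphi(\xi_i)+u_i .
\]
Here $\varphi$ is odd, locally Lipschitz and positive on $(0,\infty)$, and $s\mapsto\sqrt s\,\varphi(\sqrt s)$ is convex. With $S_i=\xi_i^2/2$, Jensen's inequality allows $\phi(s)=2\sqrt s\,\varphi(\sqrt s)$. Equal initial states give $V(t)=\sigma(t,V(0))$, so the rate is attained. Likewise, the exponent $\alpha$ is attained on every graph when $\varphi(\xi)=\alpha\xi$.

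Assumption \ref{a.int} now reads $\int_0^1\xi\,d\xi/\varphi(\xi)<\infty$. Suppose that it fails, and start from $z=0$ and $\xi_1=-\xi_2\in(0,\Delta)$. Then
\[
\dot z=2\xi_1,\qquad\dot\xi_1=-\varphi(\xi_1)-\qd(z),
\]
and $V<\Delta^2$ keeps $|z|<3\Delta/2$. The uncoupled stopping distance is infinite, so $z$ reaches $\Delta/2$ with $\xi_1>0$. Beyond this point $\dot\xi_1=-\varphi(\xi_1)-\Delta$. Hence $\xi_1$ changes sign once, and $z$ returns to $\Delta/2$ with $\xi_1<0$. The argument repeats, so $z$ sweeps $[-\Delta/2,\Delta/2]$ forever.

For these agents, therefore, all solutions converge to a point \emph{if and only if} Assumption \ref{a.int} holds. For $\varphi(\xi)=|\xi|^{\kappa-1}\xi$ with $\kappa\ge1$, this means $\kappa<2$, the threshold found in \cite{Ha} for smooth potentials.

\medskip\noindent
\emph{Strict passivity alone does not allow finitely many updates.} Let $\dot x_i=\xi_i$ for $i=1,2$, and give the first agent an extra state $\eta$:
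\[
\dot\xi_1=-\xi_1+\eta^2+u_1,\qquad\dot\eta=-\eta^3,\qquad\dot\xi_2=-\xi_2+u_2 .
\]
Assumption \ref{a.pass} holds with $S_1=(\xi_1^2+\eta^2)/2$ and $W_1=(\xi_1^2+\eta^4)/2$. We have
\[
\frac d{dt}(z+\xi_1-\xi_2)=\eta^2+u_1-u_2,\qquad\eta(t)^2=\frac1{2t+\eta(0)^{-2}}\quad(\eta(0)\ne0).
\]
If the inputs are eventually constant, then $\xi_1,\xi_2$ are bounded and $z$ is unbounded. So no protocol with finitely many input changes can even keep the two agents at bounded distance.

\medskip\noindent
\emph{Double integrators.} The agents $\ddot x_i=-K_i\dot x_i+u_i$ with $K_i=K_i^T\ge\alpha I$ are a main example of \cite{DJ}. They can slide forever under (\ref{loop}). Take $N=p=2$ and $K_1=K_2=K=\left(\begin{smallmatrix}2&-1\\-1&1\end{smallmatrix}\right)$, so that $\ddot z=-K\dot z-2\nu$. For $0<\varepsilon<\Delta/2$,
\[
z(t)=\big(\Delta/2,\ -\varepsilon e^{-t}\big),\qquad\nu(t)=\big(\varepsilon e^{-t}/2,\ 0\big)
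\]
is a Krasowskii solution, and its first control component never takes a quantized value.

All the results above apply to double integrators. In Proposition \ref{p.linear} one can take $\beta=1/\alpha$ and $\mu_i\le2/\alpha$. Transmissions therefore stop whenever
\begin{equation}\label{e.di}
\deg_i\bar T_i<\alpha/8\quad\text{for all }i .
\end{equation}

This is optimal up to an absolute factor on every graph. Let $K_i=\alpha I$, and let all edges be sampled together with period $T$ and no delay. Suppose that $T\max_i\deg_i>6\alpha$. The largest Laplacian eigenvalue $\lambda$ is at least $\max_i\deg_i$. So $a=\alpha T$ and $l=\lambda/\alpha^2$ satisfy $la>6$. Without quantization, the corresponding mode has a $2\times2$ transition matrix $\Phi$ with
\begin{gather*}
\det\Phi=e^{-a}+l(1-e^{-a}-ae^{-a})\ge e^{-a}+(1-e^{-a})\frac{la}{2+a},\\
\det(I+\Phi)\le(1+e^{-a})\big(2-l(a-2)\big).
\end{gather*}
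If $a\le4$ then $\det\Phi>1$, and if $a\ge4$ then $\det(I+\Phi)<0$. In both cases $\Phi$ has an eigenvalue outside the unit circle. Since the quantization error is bounded, the quantized loop has unbounded solutions.

\section{Quantized synchronization of passive systems}\label{s.sync}

The second problem in \cite{DJ}, a quantized version of one in \cite{SS}, concerns identical linear agents
\begin{equation}\label{e.sync}
\dot\xi_i=A\xi_i+Bu_i,\qquad u=-\cD\nu,\qquad\nu\in\cK\qd(z),\qquad z=\cD^T(I_N\otimes C)\xi .
\end{equation}
They are passive: $A^TQ+QA\le0$ and $B^TQ=C$ for some $Q=Q^T>0$. For $(C,A)$ detectable, \cite[Theorem 3]{DJ} bounds the asymptotic disagreement by a multiple of $\Delta$ that involves a converse Lyapunov function of the whole network. Integrability of the control gives a short way to the exact bound, which refines the invariant-set description in \cite[Proposition 2]{DJ}.

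Let $E_0\subset\R^n$ be the center subspace of $A$, let $d(i,j)$ be the graph distance, and put
\[
\cB=\{\eta\in E_0:\ |Ce^{At}\eta|_\infty\le1\ \text{ for all }t\ge0\}.
\]

\begin{theorem}\label{th.sync}
For every solution of (\ref{e.sync}) there are $\eta_1,\dots,\eta_N\in E_0$ such that $\xi_i(t)-e^{At}\eta_i\to0$ and $\eta_i-\eta_j\in\frac\Delta2\cB$ for every edge $\{i,j\}$. Conversely, every such family gives a solution $\xi_i=e^{At}\eta_i$. If $(C,A)$ is detectable, then $\cB$ is compact and, for all $i,j$,
\[
\max_{\rm solutions}\ \limsup_{t\to\infty}|\xi_i(t)-\xi_j(t)|=\frac\Delta2\,d(i,j)\max_{\eta\in\cB}|\eta| .
\]
\end{theorem}

\begin{proof}
The function $U=\xi^T(I_N\otimes Q)\xi$ satisfies $\dot U\le-2z^T\nu\le-\Delta|\nu|$. So $\nu$ and $u$ are integrable. Since $e^{At}$ is bounded for $t\ge0$, it is bounded on $E_0$ for all real $t$ and almost periodic there. By variation of constants, the stable component of $\xi_i$ tends to zero, and $e^{-At}$ times its center component converges to some $\eta_i$.

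Suppose that, for some edge, an entry of $Ce^{At}(\eta_i-\eta_j)$ exceeds $\Delta/2$ in modulus at some time. By almost periodicity, the corresponding $|z_\ell|$ exceeds $\Delta/2$ on a set of infinite measure. This contradicts the integrability of $\nu$. For the converse, take $\nu=0$.

Under detectability, $\sup_{t\ge0}|Ce^{At}\eta|_\infty$ is a norm on $E_0$, so $\cB$ is compact. Since $e^{At}\cB\subset\cB$, summing along a shortest path gives the upper bound. It is attained by $\eta_l=\frac\Delta2d(l,j)\eta^*$, where $\eta^*$ maximizes $|\eta|$ on $\cB$, because $e^{At}\eta^*$ returns arbitrarily close to $\eta^*$ at arbitrarily large times.
\end{proof}

For the harmonic oscillators of \cite{DJ}, with $A=\left(\begin{smallmatrix}0&\omega\\-\omega&0\end{smallmatrix}\right)$, $\omega\ne0$ and $C=B^T=(0\ \ 1)$, the set $\cB$ is the unit disk. The worst asymptotic state error between neighbors is exactly $\Delta/2$, whatever the frequency and the graph.

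\section{Conclusions}\label{s.concl}

The dead zone of a uniform quantizer limits the accuracy of coordination, but it also makes the control effort finite under a sharp condition on the dissipation. As a result, a passive network settles at the rate of its uncoupled agents, and the accuracy obtained in \cite{DJ} can be achieved with finitely many messages.

Several questions remain open. We have not determined how the transient constant in Theorem \ref{th.rate} grows with the network. For nonlinear agents Theorem \ref{th.robust} is semiglobal, and we do not know how far Assumption \ref{a.lin} can be weakened. The local bound of Proposition \ref{p.linear} is proved only for periodic sampling and symmetric static gains. Directed and time-varying graphs are not covered.

\appendix

\section{Proof of Lemma \ref{l.test}}\label{app.test}

Let $\mathcal I$ be the family of subsets $I\subset\cN$ whose convex hull $\co I$ does not contain the origin. It includes the empty set. For nonempty $I\in\mathcal I$, the minimax theorem gives
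\[
\max_{w\in\co I}\ \min_{n\in\co I}w^T\Gamma n=\min_{n\in\co I}\ \max_{w\in\co I}w^T\Gamma n\ge\min_{n\in\co I}n^T\Gamma n>0 .
\]
After a small perturbation we obtain weights $\lambda^I_m>0$, $m\in I$, such that
\begin{equation}\label{e.weights}
\Big(\sum_{m\in I}\lambda^I_m\,m\Big)^T\Gamma n>0\qquad\text{for all }n\in I .
\end{equation}
Rescaling them by induction on $|I|$, we may assume that $\lambda^J_m\le\lambda^I_m\le1$ whenever $m\in I\subset J$. Let $\kappa$ be the smallest of the numbers in (\ref{e.weights}), let $\underline\lambda$ be the smallest weight, and let $K=|\cN|$. Define
\[
s_m=a-m^T\zeta,\qquad c=\frac{\underline\lambda a}{4K},\qquad\delta=\frac c{2K},\qquad\psi_I(\zeta)=c|I|-\sum_{m\in I}\lambda^I_ms_m\quad(I\in\mathcal I).
\]

Suppose that $s_m\ge-\delta$ for all $m$, that $s_n\le\delta$, and that $I$ attains the maximum. By (\ref{e.weights}) it suffices to show that $n\in I$. Assume the contrary.

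From $\psi_I\ge\psi_\emptyset=0$ we get $\lambda^I_ms_m\le K(c+\delta)\le\underline\lambda a/2$ for $m\in I$. Thus $s_m<a$, that is $m^T\zeta>0$, for all $m\in J=I\cup\{n\}$. Hence $J\in\mathcal I$. But then
\[
\psi_J-\psi_I=c-\lambda^J_ns_n+\sum_{m\in I}(\lambda^I_m-\lambda^J_m)s_m\ge c-K\delta>0,
\]
which contradicts the choice of $I$. \qed

\section{Proof of Proposition \ref{p.linear}}\label{app.linear}

Let $t_{k,n}=t_{k,0}+nT_k$, $n\ge0$, be the sampling times of edge $k$. Fix $t^*\ge\max_kt_{k,0}$ and replace by zero all samples taken after $t^*$. Below, $\nu$, $u$, $x$ and $y=\dot x$ refer to this truncated system, which agrees with the original one up to $t^*$. We write $\|\cdot\|$ for the norm of $L^2(\R_+)$. Constants may depend on the initial state but not on $t^*$. For $t<0$ put $y(t)=y(0)$ and $x(t)=x(0)+ty(0)$.

With $w_i=\sum_k|d_{ik}|\,\|\nu_k\|$, we have
\begin{equation}\label{e.gain}
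\|u_i\|\le w_i,\qquad\|y_i\|+\beta\|\dot y_i\|\le\mu_iw_i+L .
\end{equation}

Write $(\beta+1/s)G_i(s)=G_i(0)/s+H_i(s)$. The transfer function $H_i$ is stable. Its Hermitian part on the imaginary axis is nonnegative, because $G_i(0)$ is symmetric. The signal $x_i+\beta y_i$ is the sum of $G_i(0)\int_0^tu_i$, the response of $H_i$ to $u_i$, a constant $a_i$, and an exponentially decaying term. The last two depend only on the initial state. With $U_i=\int_0^\infty u_i$, Parseval's identity and $G_i(0)>0$ give
\begin{equation}\label{e.popov}
\int_0^\infty u_i^T(x_i+\beta y_i)\ge\tfrac12U_i^TG_i(0)U_i+a_i^TU_i-L\|u_i\|\ge-L(1+\|\nu\|).
\end{equation}
On the other hand, by (\ref{e.delay}),
\begin{equation}\label{e.shift}
-\sum_i\int_0^\infty u_i^T(x_i+\beta y_i)=\sum_{k,i}d_{ik}\int_0^\infty\nu_k(t)^T(x_i+\beta y_i)(t+\theta_{ik})\,dt .
\end{equation}

For $t\in[t_{k,n},t_{k,n+1})$, replace $x_i(t+\theta_{ik})$ by $x_i(t_{k,n})$ and $y_i(t+\theta_{ik})$ by $y_i(t-T_k)$. This changes $x_i+\beta y_i$ by at most $\int_{t-T_k}^{t+\theta_{ik}}(|y_i|+\beta|\dot y_i|)$. By (\ref{e.gain}) and Young's inequality, this function of $t$ has norm at most $\bar T_i\mu_iw_i+L$. So the right-hand side of (\ref{e.shift}) changes by at most
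\[
\sum_i\bar T_i\mu_iw_i^2+L\|\nu\|\le2\max_i\big(\deg_i\bar T_i\mu_i\big)\,\|\nu\|^2+L\|\nu\| .
\]
Here we used $w_i^2\le\deg_i\sum_k|d_{ik}|\,\|\nu_k\|^2$ and the fact that each edge has two ends.

Put $z_k^n=z_k(t_{k,0}+nT_k)$ for $n\ge-1$. After the replacement, edge $k$ contributes
\[
T_k\sum_n\qd(z_k^n)^Tz_k^n+\beta\sum_n\qd(z_k^n)^T(z_k^n-z_k^{n-1})\ \ge\ \tfrac12\|\nu_k\|^2-L,
\]
where the sums run over the retained samples. The inequality follows from $s\,\qd(s)\ge\qd(s)^2/2$ and from the convexity bound $\qd(s)(s-s')\ge P_0(s)-P_0(s')$, whose right-hand side telescopes. Combining these estimates with (\ref{e.popov}) gives
\[
\Big(\tfrac12-2\max_i\deg_i\bar T_i\mu_i\Big)\|\nu\|^2\le L(1+\|\nu\|).
\]
The coefficient on the left is positive, so $\|\nu\|$ is bounded independently of $t^*$.

Each nonzero sample of edge $k$ adds at least $\Delta^2T_k$ to $\|\nu\|^2$. Hence the original system has finitely many nonzero samples. Afterwards the agents are uncoupled, so $\xi\to0$ and $x$ converges. All later samples of $z$ lie in $\cA$, and so does the limit. \qed

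\end{document}
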